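\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\renewcommand{\k}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\AAut}{\operatorname{AAut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
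\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\title[Free quotients of neutral components]{Free quotients of neutral components of automorphism groups of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an affine variety $X$, let $Q(X)$ be the quotient of $\Aut^\circ(X)$ by the closure of the subgroup generated by all its algebraic elements.
By a theorem of Perepechko, $Q(X)$ is trivial when $X$ is rigid or semirigid.

We construct an affine surface and a smooth rational affine sevenfold for which $Q(X)$ maps onto a free group whose rank is the cardinality of the base field.
For the same varieties, $Q(X)$ maps continuously onto $\GL_N$ for every $N$.
The proof uses the holonomy of a bundle on a Danielewski surface and its behavior under degeneration of automorphisms.
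\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero.
The automorphism group of an affine variety $X$ is an ind-group \cite[Theorem~5.1.1]{FK18}, and its neutral component $\Aut^\circ(X)$ is mostly studied through its algebraic subgroups.
We ask how much of $\Aut^\circ(X)$ these subgroups account for.

An automorphism is \emph{algebraic} if some algebraic subgroup of $\Aut(X)$ contains it.
Let $N(X)$ be the closure of the subgroup generated by all algebraic elements of $\Aut^\circ(X)$.
This is a closed normal subgroup.
It contains the group $\SAut(X)$ generated by the $\Ga$-subgroups and the group $\AAut(X)$ generated by the $\Ga$- and $\Gm$-subgroups.
Put
\[
  Q(X):=\Aut^\circ(X)/N(X).
\]

Perepechko \cite{Per26} recently proved the neutral component conjecture, which goes back to \cite{KPZ17}; see also \cite{PR23}.
His theorem says that $\Aut^\circ(X)=\AAut(X)$ whenever $\SAut(X)$ is abelian, that is, whenever $X$ is rigid or semirigid.
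In particular, $Q(X)$ is then trivial.
His main tool \cite[Section~3]{Per26} applies to every affine variety: each pole of a curve of automorphisms gives a nonzero locally finite derivation.
One may therefore hope that algebraic subgroups control $\Aut^\circ(X)$ in general, at least up to closure and a small quotient.

\begin{question}\label{q:main}
How large can $Q(X)$ be? Is it always abelian, or solvable, or isomorphic to an algebraic group?
\end{question}

Without the closure, the quotient is known to be large.
Blanc and Dubouloz \cite{BD15} found smooth affine surfaces for which the quotient of $\Aut(X)$ by the subgroup generated by all algebraic subgroups contains a free group of uncountable rank, if $\k$ is uncountable.
Such free groups come from loops in graphs of $\A^1$-fibrations.
They do not bear directly on Question~\ref{q:main}, because a limit of automorphisms need not factor in the same way as the automorphisms that approach it.

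We show that free quotients can survive the closure.
Consider the Danielewski surface
\[
  D:=\{xy=z^{10}-1\}\subset\A^3
\]
and the set $M\subset D$ of the eleven zeros of $\sigma:=(z,\,x^{11}-1)\colon D\to\A^2$.
Define
\begin{align*}
  X_2&:=\Spec\{h\in\cO(D)\mid dh\text{ vanishes at every point of }M\},\\
  X_7&:=\{f^2\neq1\}\subset D\times\A^2\times\A^2\times\A^1,
\end{align*}
where
\[
  f(q,u,v,s):=\det(u,v)^2+s^4+s^3\det(\sigma(q),u).
\]
The surface $X_2$ has bijective normalization $D\to X_2$.
The variety $X_7$ is smooth, rational and affine, of dimension seven.

\begin{theorem}[Free quotients]\label{thm:free}
Let $X$ be $X_2$ or $X_7$.
Then $Q(X)$ maps onto a free group of rank $|\k|$.
Hence every group of cardinality at most $|\k|$ is a quotient of $Q(X)$.
\end{theorem}

The homomorphism in Theorem~\ref{thm:free} is one of abstract groups.
The next theorem gives quotients that respect the topology.

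\begin{theorem}[Linear quotients]\label{thm:linear}
Let $X$ be $X_2$ or $X_7$.
For every $N\geq1$ there is a surjective homomorphism
\[
  \Aut^\circ(X)\longrightarrow\GL_N(\k)
\]
that is continuous in the Zariski topology and trivial on all algebraic elements.
\end{theorem}

Thus $Q(X)$ need not satisfy any group law.
In particular, the neutral component theorem does not extend to all smooth affine varieties even modulo closure and a solvable or finite-dimensional quotient.
We do not decide Question~\ref{q:main} for normal surfaces, and we do not claim that the maps in Theorem~\ref{thm:linear} are morphisms of ind-groups.

Several related results should be mentioned.
Furter and Kraft \cite{FK18} found a connected ind-group with a proper closed subgroup having the same Lie algebra, so Lie algebras alone do not decide questions of density.
Groups generated by algebraic subgroups are studied in \cite{KZ24}, and the behavior of factorizations in families of plane automorphisms is studied in \cite{Fur02}.
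We use Makar-Limanov's description of $\Aut(D)$ \cite{ML90}.
The construction of a free quotient from a point stabilizer is a standard one in Bass--Serre theory \cite{Ser80}; our task is to show that it is trivial on $N(X)$.

Here is the plan of the proof.
Up to a torus, $\Aut^\circ(D)$ is generated by flows along the fibers of $x$ and of $y$.
A word in these flows that fixes a point moves it around a loop made of lines.
In Section~\ref{sec:bundle} we construct a bundle on $D$ that is trivialized along both families of lines, so that each loop has a holonomy.
It is built from a rational matrix function $\Phi(z)$ that is regular and invertible at $z=\infty$.
When a word degenerates, some of its partial products escape to infinity, where $\Phi$ has a constant value, and their contributions cancel.
This is Proposition~\ref{prop:specialization}, and it makes the holonomy continuous.
Section~\ref{sec:holonomy} shows that the holonomy detects the free quotient and can fill $\GL_N$.
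Section~\ref{sec:proofs} transfers these facts to $X_2$ and $X_7$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Ind-groups}

We follow the conventions of \cite{FK18}.
A subset of an ind-variety is closed if it meets every member of the filtration in a closed set.
A vector space of at most countable dimension is an ind-variety, filtered by finite-dimensional subspaces.
Morphisms from a variety $S$ to $\Aut(X)$ are the same as algebraic families of automorphisms parametrized by $S$ \cite[Theorem~5.1.1]{FK18}.
Any element of $\Aut^\circ(X)$ is joined to the identity by an irreducible curve \cite[Proposition~2.2.1 and Remark~2.2.3]{FK18}, which we may replace by its normalization.

\subsection{The Danielewski surface}

Put $P(z):=z^{10}-1$, and let $\Theta$ be its set of roots.
The surface $D$ is smooth.
The complement of $D^*:=\{P(z)\neq0\}$ consists of the twenty lines
\[
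  \ell_\theta:=\{x=0,\ z=\theta\},\qquad m_\theta:=\{y=0,\ z=\theta\}\qquad(\theta\in\Theta).
\]
Since $\{x\neq0\}\simeq\Gm\times\A^1$, the group $\Pic(D)$ is generated by the classes $[\ell_\theta]$, with the single relation $\sum_\theta[\ell_\theta]=0$.
Moreover, $[m_\theta]=-[\ell_\theta]$.
So the twenty lines have distinct nonzero classes.
The same description holds over every extension field $K$ of $\k$.

The form $\omega:=dx\wedge dz/x$ is regular and nowhere zero on $D$.
Its Poisson bracket satisfies
\begin{equation}\label{eq:bracket}
  \{x,z\}=x,\qquad\{y,z\}=-y.
\end{equation}
Two functions have zero bracket exactly when they are algebraically dependent.
The subrings $\k[x]$ and $\k[y]$ are algebraically closed in $\cO(D)$, since they are the kernels of the derivations $\{x,\cdot\}$ and $\{y,\cdot\}$.

Let $U_x(K)$ be the group of automorphisms of $D_K$ that fix $x$ and send $z$ to $z+xh(x)$, where $h\in K[x]$.
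Its orbits are the lines $\{x=\mathrm{const}\neq0\}$ and $\ell_\theta$, and the elements with constant $h$ already act transitively on each of them.
Define $U_y(K)$ symmetrically.
Let $T(K)$ consist of the maps $(x,y,z)\mapsto(\mu x,\mu^{-1}y,z)$ with $\mu\in K^*$.
These three groups preserve $\omega$ and act trivially on $\Pic(D_K)$.
Let $G(K)$ be the group they generate.
We omit $K$ from the notation when $K=\k$.

\begin{setup}[Factorizations]\label{setup:words}
Since $T$ normalizes $U_x$ and $U_y$, every $g\in G(K)$ can be written as
\begin{equation}\label{eq:word}
  g=\tau u_L\cdots u_1,\qquad\tau\in T(K),\quad u_i\in U_x(K)\cup U_y(K).
\end{equation}
We call $u_i$ an \emph{$x$-step} or a \emph{$y$-step} accordingly.
The factorization is \emph{reduced} if its steps are nontrivial and alternate in type.
Put $g_i:=u_i\cdots u_1$ and $z_i:=z\circ g_i$, so that $z_0=z$.
Let $w_i$ be the function preserved by the $i$th step:
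\[
  w_i:=x\circ g_{i-1}=x\circ g_i\ \text{ for an $x$-step},\qquad
  w_i:=y\circ g_{i-1}=y\circ g_i\ \text{ for a $y$-step}.
\]
In a reduced factorization,
\begin{equation}\label{eq:recursion}
  z_i-z_{i-1}=w_ih_i(w_i)\quad\text{with }h_i\neq0,\qquad w_iw_{i+1}=P(z_i).
\end{equation}
\end{setup}

\begin{lemma}\label{lem:structure}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:free} $G(K)=(U_x(K)*U_y(K))\rtimes T(K)$.
\item\label{it:pic} There is a finite subgroup $\Sigma\subset\Aut(D)$ such that $\Aut(D_K)=G(K)\Sigma$ for every algebraically closed $K$.
For such $K$, the group $G(K)$ is the kernel of the action of $\Aut(D_K)$ on $\Pic(D_K)$.
\item\label{it:elliptic} An algebraic element of $G$ with at least eleven fixed points is conjugate in $G$ to an element of $U_x$ or of $U_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights $\deg x=\deg y=5$ and $\deg z=1$ define a degree function on $\cO(D_K)$, because $xy-z^{10}$ is irreducible.
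In a reduced factorization we have $\deg w_1>\deg z_0$.
If $\deg w_i>\deg z_{i-1}$, then \eqref{eq:recursion} gives $\deg z_i\geq\deg w_i$ and $\deg w_{i+1}\geq9\deg z_i$.
Hence the degrees of the $z_i$ increase strictly, and $\deg(z\circ g)>L$.
This proves~(\ref{it:free}).

Let $\Sigma$ be generated by the interchange of $x$ and $y$ and by the maps $z\mapsto\theta z$, $\theta\in\Theta$.
By \cite{ML90}, the groups $G(K)$ and $\Sigma$ generate $\Aut(D_K)$.
The group $\Sigma$ normalizes $G(K)$ and permutes the twenty classes of lines faithfully.
This gives~(\ref{it:pic}).

The powers of an algebraic element have bounded degree, hence bounded length.
By~(\ref{it:free}), $G$ is the amalgam of $TU_x$ and $TU_y$ over $T$.
In an amalgam, an element whose powers have bounded length is conjugate into a factor \cite[Chapter~I, Section~1.3]{Ser80}.
An element of $TU_x$ that multiplies $x$ by $\mu\neq1$ has no fixed points outside the lines $\ell_\theta$.
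It acts on each of these lines by $y\mapsto\mu^{-1}y+\mathrm{const}$, so it has exactly ten fixed points.
The case of $TU_y$ is symmetric, and~(\ref{it:elliptic}) follows.
\end{proof}

\section{A bundle trivialized along two families of lines}\label{sec:bundle}

\begin{setup}\label{setup:Phi}
Let $\Lambda$ be a unital associative $\k$-algebra of at most countable dimension, and let $e_1,\ldots,e_5\in\Lambda$ be idempotents.
Fix a numbering $\Theta=\{\alpha_1,\beta_1,\ldots,\alpha_5,\beta_5\}$, and put
\[
  \lambda_j(s):=1+(s-1)e_j,\qquad
  \varphi_j(z):=\frac{z-\alpha_j}{z-\beta_j},\qquad
  \Phi:=\lambda_1(\varphi_1)\cdots\lambda_5(\varphi_5).
\]
Each $\lambda_j$ is multiplicative in $s$.
A $\Lambda$-valued rational function is \emph{invertible} on an open set if it has an inverse and both have regular coefficients there.
Thus $\Phi$ is invertible on $\PP^1\setminus\Theta$, and $\Phi(\infty)=1$.

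For each $\theta\in\Theta$, fix a factorization
\[
  \Phi(z)=a_\theta(z)\,\lambda_\theta(z-\theta)\,b_\theta(z)
\]
with $a_\theta$ and $b_\theta$ invertible near $\theta$.
Here $\lambda_\theta:=\lambda_j$ if $\theta=\alpha_j$, and $\lambda_\theta:=\lambda_j^{-1}$ if $\theta=\beta_j$.
Define the \emph{$x$-frames} $F^x_\theta$ and the \emph{$y$-frames} $F^y_\theta$ in $\Lambda\otimes\k(D)$, together with their open charts, by
\begin{align*}
  F^x_\theta&:=\Phi(z)\,b_\theta(\theta)^{-1}\lambda_\theta(x)^{-1}&&\text{on }\{x\neq0\}\cup\ell_\theta,\\
  F^y_\theta&:=a_\theta(\theta)\,\lambda_\theta(y)&&\text{on }\{y\neq0\}\cup m_\theta.
\end{align*}
The charts of each type cover $D$.
\end{setup}

\begin{lemma}\label{lem:frames}
For any two frames $F$ and $F'$, the function $F^{-1}F'$ is invertible on the intersection of their charts.
\end{lemma}

\begin{proof}
All frames are invertible on $D^*$.
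Since $D$ is normal, it suffices to check the claim at the generic points of the twenty lines.
Fix $\theta$ and drop it from the notation $a_\theta,b_\theta,\lambda_\theta$.
Conjugation by $\lambda(s)^{\pm1}$ acts on $\Lambda$ with weights $-1,0,1$.
Hence it preserves invertibility at $s=0$ for functions that are congruent to $1$ modulo $s$.

At the generic point of $\ell_\theta$, the functions $y$ and $(z-\theta)/x$ are units.
All $y$-frames are invertible there.
So is the only $x$-frame whose chart contains this point, because
\[
  F^x_\theta=a(z)\cdot\Bigl(\lambda(z-\theta)\,b(z)b(\theta)^{-1}\,\lambda(z-\theta)^{-1}\Bigr)\cdot\lambda\Bigl(\frac{z-\theta}{x}\Bigr).
\]
At the generic point of $m_\theta$, the functions $x$ and $y/(z-\theta)$ are units.
There every $x$-frame equals $\Phi(z)$ times an invertible function.
The same holds for $F^y_\theta$, because
\[
  \Phi(z)^{-1}F^y_\theta=b(z)^{-1}\cdot\Bigl(\lambda(z-\theta)^{-1}\,a(z)^{-1}a(\theta)\,\lambda(z-\theta)\Bigr)\cdot\lambda\Bigl(\frac{y}{z-\theta}\Bigr).\qedhere
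\]
\end{proof}

By Lemma~\ref{lem:frames}, the frames are local bases of a sheaf $\cE\subset\Lambda\otimes\k(D)$ of right $\Lambda\otimes\cO_D$-modules.
It is locally free of rank one.
Over $D^*$ it has the basis $1$, which identifies its fibers $\cE_q$ with $\Lambda$.
For a matrix algebra $\Lambda$, this is the usual elementary (Hecke) modification of a trivial bundle along the lines $m_\theta$.

For a factorization \eqref{eq:word}, put
\begin{equation}\label{eq:cocycle}
  c(g):=\prod_{\text{$x$-steps }u_i}\Phi(z_i)\Phi(z_{i-1})^{-1}\ \in\ \Lambda\otimes K(D),
\end{equation}
where $i$ decreases from left to right.
This product does not change if we merge two adjacent steps of the same type or delete a trivial step.
By Lemma~\ref{lem:structure}(\ref{it:free}), it depends only on $g$.
Since $T$ preserves $z$, we have
\begin{equation}\label{eq:cocycle-rule}
  c(hg)=g^*c(h)\cdot c(g).
\end{equation}

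\begin{lemma}\label{lem:action}
For $g\in G(K)$, left multiplication by $c(g)$ is an isomorphism $\cE_K\to g^*\cE_K$.
In particular, $c(g)$ is invertible on $D^*_K\cap g^{-1}(D^*_K)$.

For $K=\k$, the resulting maps $\cE_q\to\cE_{g(q)}$ define an action of $G$ on the union of the fibers.
For an $x$-step, and likewise for a $y$-step, this map depends only on $q$ and $g(q)$.
It is the identity if $g(q)=q$.
\end{lemma}

\begin{proof}
An $x$-step $u$ preserves the chart of each $x$-frame $F$, and $c(u)F=u^*F$.
The same is true for $y$-steps and $y$-frames.
An element $\tau\in T(K)$ preserves the charts and satisfies $c(\tau)=1$.
For each $y$-frame $F$, the function $\tau^*F$ equals $F$ times a constant unit.
All assertions now follow from \eqref{eq:cocycle-rule}.
\end{proof}

\begin{definition}\label{def:holonomy}
Put $p:=(1,-1,0)\in M\subset D^*$.
Let $G_p$ be the stabilizer of $p$ in $G$, and let $G_M\subset G_p$ be the pointwise stabilizer of $M$.
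The \emph{holonomy} is the homomorphism
\[
  \rho_\Lambda\colon G_p\longrightarrow\Lambda^\times,\qquad\rho_\Lambda(g):=c(g)(p).
\]
It describes the action of $G_p$ on $\cE_p=\Lambda$.
\end{definition}

\begin{lemma}\label{lem:kills}
The holonomy is trivial on every algebraic element of $G_M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}(\ref{it:elliptic}), such an element has the form $huh^{-1}$, where $h\in G$ and $u$ is a single step.
This step fixes $h^{-1}(p)$, so it acts trivially on the fiber over that point by Lemma~\ref{lem:action}.
\end{proof}

\section{Specialization}\label{sec:specialization}

In this section, $R$ is the local ring of a closed point on a smooth curve over $\k$, with uniformizer $t$ and fraction field $K$.
Write a nonzero $h\in\cO(D_K)$ as $t^{\ord h}h_0$, where $h_0\in\cO(D_R)$ has nonzero reduction modulo $t$.
We call this reduction the \emph{leading term} $\bar h\in\cO(D)$.
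For an $R$-automorphism $g$ of $D_R$, we denote its reduction by $\bar g$.

\begin{lemma}\label{lem:dichotomy}
Let $g\in G(K)$ and $(x',y',z'):=(x,y,z)\circ g$.
The leading terms of $x',y',z'$ are nonconstant, and $\ord z'\leq0$.
\begin{enumerate}[(i)]
\item\label{it:bounded} If $\ord z'=0$, then for some $\tau\in T(K)$ the map $\tau g$ extends to an $R$-automorphism of $D_R$.
The reduction of any such extension lies in $G$.
\item\label{it:unbounded} If $\ord z'<0$, then the leading terms of $x'$ and $y'$ are algebraically dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $D_R$ is regular, and its special fiber is a principal prime divisor.
Thus $\Pic(D_R)=\Pic(D_K)$.
The closure of $g^{-1}(\ell_\theta)$ in $D_R$ therefore cuts out on the special fiber a divisor of class $[\ell_\theta]\neq0$.
In particular, it meets the special fiber.
The same holds for $g^{-1}(m_\theta)$.
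So the leading terms of $x'$ and $y'$ have zeros, and they are nonconstant.

On $g^{-1}(\ell_\theta)$ we have $z'=\theta\in\k^*$, which excludes $\ord z'>0$.
The leading term of $z'$ takes every value in $\Theta$ if $\ord z'=0$, and it has zeros if $\ord z'<0$.
In both cases it is nonconstant.

Suppose that $\ord z'=0$.
Then $\ord x'+\ord y'=\ord P(z')=0$.
After composing with an element of $T(K)$, we may assume that both orders vanish.
Now $g$ extends to an $R$-endomorphism of $D_R$.
This extension preserves $\omega$, so it is \'etale.
It is also birational, hence an open immersion by Zariski's main theorem.
Its reduction is an injective endomorphism of $D$, so it is surjective by the Ax--Grothendieck theorem.
Thus the extension is an automorphism.
Any $R$-automorphism extending an element of $G(K)$ acts trivially on $\Pic(D_R)$, so its reduction acts trivially on $\Pic(D)$.
By Lemma~\ref{lem:structure}(\ref{it:pic}), this reduction lies in $G$.

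Suppose that $\ord z'<0$.
By \eqref{eq:bracket}, the bracket $\{x',z'\}=x'$ has order greater than $\ord x'+\ord z'$.
Hence the leading terms of $x'$ and $z'$ have zero bracket.
The same holds for $y'$ and $z'$.
Since the leading term of $z'$ is nonconstant, (\ref{it:unbounded}) follows.
\end{proof}

\begin{proposition}[Specialization of the cocycle]\label{prop:specialization}
Let $g$ be an $R$-automorphism of $D_R$ that belongs to $G(K)$.
Then $\bar g\in G$.
The function $c(g)$ is invertible on $D_R^*\cap g^{-1}(D_R^*)$, and its reduction is $c(\bar g)$.
\end{proposition}

\begin{proof}
Choose a factorization \eqref{eq:word} over $K$.
Its steps may have poles in $t$.
Call an index $i$ \emph{bounded} if $\ord z_i=0$.
The indices $0$ and $L$ are bounded.
For each bounded $i$, Lemma~\ref{lem:dichotomy}(\ref{it:bounded}) provides an $R$-automorphism $\gamma_i\in T(K)g_i$ with $\bar\gamma_i\in G$.
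We take $\gamma_L=g$, so $\bar g\in G$.
If $L=0$, then $g\in T(R)$ and there is nothing more to prove.
Otherwise we also take $\gamma_0=\mathrm{id}$.

Let $i<j$ be consecutive bounded indices, and put $u:=\bar\gamma_j\bar\gamma_i^{-1}\in G$.
Let $w\in\{x,y\}$ be the type of the step $u_{i+1}$, and let $w'$ be the type of $u_j$.
We claim that
\begin{equation}\label{eq:claim}
  w'=w\qquad\text{and}\qquad u\in TU_w.
\end{equation}

For $i<l<j$, both $w_l$ and $w_{l+1}$ belong to $\{x\circ g_l,\,y\circ g_l\}$.
Their leading terms are nonconstant and algebraically dependent by Lemma~\ref{lem:dichotomy}.
It follows that $\bar w_{i+1}$ and $\bar w_j$ are algebraically dependent.
Up to constant factors, these functions are $w\circ\bar\gamma_i$ and $w'\circ\bar\gamma_j$.
So $w$ and $w'\circ u$ are algebraically dependent.
Each of them generates an algebraically closed subring of $\cO(D)$.
Therefore $w'\circ u=\mu w+\nu$ with $\mu\in\k^*$ and $\nu\in\k$.

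The only reducible fiber of $x$ or of $y$ is the zero fiber, so $\nu=0$.
The twenty lines have distinct classes, and $u$ acts trivially on $\Pic(D)$.
Hence $w'=w$, and $u$ preserves every component of $\{w=0\}$.
The function $z\circ u-z$ thus vanishes on $\{w=0\}$.
By \eqref{eq:bracket}, it has zero bracket with $w$.
So it lies in $w\k[w]$, which proves \eqref{eq:claim}.

Every $\Phi(z_l)$ is invertible at the generic point of the special fiber.
Its reduction is $\Phi(\bar z_l)$ if $l$ is bounded, and $\Phi(\infty)=1$ otherwise.
Consider the factors of \eqref{eq:cocycle} that come from the steps $u_{i+1},\ldots,u_j$.
If $w=x$, then the first and last of these steps are $x$-steps, and the product reduces to $\Phi(\bar z_j)\Phi(\bar z_i)^{-1}$.
If $w=y$, then only unbounded indices occur, and the product reduces to $1$.
By \eqref{eq:claim}, the reduction equals $\bar\gamma_i^{\,*}c(u)$ in both cases.

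Multiplying over all pairs $i<j$ and using \eqref{eq:cocycle-rule}, we find that $c(g)$ is invertible at the generic point of the special fiber, with reduction $c(\bar g)$.
By Lemma~\ref{lem:action}, it is also invertible on the generic fiber of $D_R^*\cap g^{-1}(D_R^*)$.
This scheme is normal, so $c(g)$ is invertible on all of it.
\end{proof}

\begin{corollary}\label{cor:continuous}
We have $\Aut^\circ(D)=G$, and the holonomy $\rho_\Lambda\colon G_p\to\Lambda$ is continuous.
\end{corollary}

\begin{proof}
Let $C\to\Aut(D)$ be a morphism from a smooth irreducible curve.
By Lemma~\ref{lem:structure}(\ref{it:pic}), after passing to a finite cover of $C$, its generic member lies in $G(\k(C))\varsigma$ for some $\varsigma\in\Sigma$.
By Proposition~\ref{prop:specialization}, all its members lie in $G\varsigma$.
Hence $\Aut^\circ(D)\subseteq G$.
Equality holds because $G$ is generated by connected algebraic subgroups.

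If the family lies in $G_p$, then $\varsigma=1$.
Apply Proposition~\ref{prop:specialization} at each point of the cover, and evaluate along the constant section $p$.
We see that $\rho_\Lambda$ is a morphism on this cover.
So the preimage $E\subseteq G_p$ of a closed subset of $\Lambda$ meets every curve in a closed set.

It remains to check that $E$ meets every irreducible algebraic subset $S\subseteq G_p$ in a constructible set.
The generic member $g$ of $S$ has a factorization \eqref{eq:word} over a finite extension of $\k(S)$.
This factorization spreads out over a variety $S'$ dominating $S$.
Formula \eqref{eq:cocycle} defines a rational function on $S'\times D$ whose restriction to $\{s\}\times D$ is $c(g_s)$.
By Lemma~\ref{lem:action}, this function is regular along $S'\times\{p\}$ after shrinking $S'$.
Thus $\rho_\Lambda$ is a morphism on $S'$.
Chevalley's theorem and Noetherian induction give constructibility.
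A constructible set that meets every curve in a closed set is closed.
\end{proof}

\section{The kernel and the image of the holonomy}\label{sec:holonomy}

\subsection{The universal holonomy}

A factorization \eqref{eq:word} of $g\in G_p$ gives a \emph{chain} of points $q_i:=g_i(p)$ joined by $x$-steps and $y$-steps.
Its endpoints $q_0=p$ and $q_L=\tau^{-1}(p)$ lie in $D^*$, but its other points need not.

Let $\mathsf F$ be the free group on symbols $[\zeta]$ with $\zeta\in\k\setminus\Theta$, and set $[\theta]:=1$ for $\theta\in\Theta$.
In analogy with \eqref{eq:cocycle}, put
\[
  \psi(g):=\prod_{\text{$x$-steps }u_i}[z(q_i)]\,[z(q_{i-1})]^{-1}.
\]
For the same reasons as before, this defines a homomorphism $\psi\colon G_p\to\mathsf F$.

Let
\[
  \Lambda_0:=\k\langle e_1,\ldots,e_5\rangle/(e_1^2-e_1,\ldots,e_5^2-e_5).
\]
The words in the $e_j$ with no two equal adjacent letters form a basis of $\Lambda_0$.

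\begin{proposition}\label{prop:kernel}
$\ker\rho_{\Lambda_0}\subseteq\ker\psi$.
\end{proposition}

\begin{proof}
Suppose that $\psi(g)\neq1$.
Simplify the chain of $g$ by repeatedly deleting steps with $q_{i-1}=q_i$ and merging adjacent steps of the same type.
This changes neither the product defining $\psi(g)$ nor, by Lemma~\ref{lem:action}, the induced map between the fibers at the endpoints.
We obtain a chain $q_0,\ldots,q_L$ with alternating steps and $q_{i-1}\neq q_i$.
It contains an $x$-step.

Realize the steps of this chain by automorphisms $u_i$ for which the polynomials $h_i$ in \eqref{eq:recursion} are constants.
These constants are nonzero.
Put $g':=u_L\cdots u_1$ and use the notation of Setup~\ref{setup:words} for $g'$.
Then $\rho_{\Lambda_0}(g)=c(g')(p)$, and
\[
  c(g')=\Phi(z_b)\Phi(z_{b-1})^{-1}\cdots\Phi(z_{a+1})\Phi(z_a)^{-1},
\]
where $a\in\{0,1\}$, $b\in\{L-1,L\}$ and $a<b$.

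Expand each $\Phi^{\pm1}$ and merge the adjacent factors $\lambda_5$ or $\lambda_1$ at each junction.
The result has the form $\lambda_{j_1}(\mu_1)\cdots\lambda_{j_r}(\mu_r)$, where the indices run through $1,2,3,4,5,4,3,2,1,2,\ldots,1$.
The coefficient of the basis word $e_{j_1}\cdots e_{j_r}$ in this product is $\prod_l(\mu_l-1)$.
We compute it from the identities
\begin{gather*}
  \varphi_j(z)-1=\frac{\beta_j-\alpha_j}{z-\beta_j},\qquad
  \varphi_j(z)^{-1}-1=\frac{\alpha_j-\beta_j}{z-\alpha_j},\\
  \frac{\varphi_j(z)}{\varphi_j(z')}-1=\frac{(\alpha_j-\beta_j)(z-z')}{(z-\beta_j)(z'-\alpha_j)}.
\end{gather*}
Since $z_i-z_{i-1}=h_iw_i$, the coefficient is a nonzero constant times
\begin{equation}\label{eq:top}
  \frac{w_{a+1}\cdots w_b}{P_a(z_a)\cdots P_b(z_b)}.
\end{equation}
Here $P_i(z)=\prod_j(z-\beta_j)$ if $\Phi(z_i)$ has exponent $1$, and $P_i(z)=\prod_j(z-\alpha_j)$ if it has exponent $-1$.
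In particular, $P_{i-1}P_i=P$.

Define $w_0$ and $w_{L+1}$ so that $w_iw_{i+1}=P(z_i)$ for $0\leq i\leq L$.
The divisor of $w_i$ is a sum of lines $Z_{i,\theta}$, $\theta\in\Theta$, labeled by the value of $z_{i-1}$ or of $z_i$ on them.
When both functions are defined, the two labels agree by \eqref{eq:recursion}.
The divisor of $z_i-\theta$ is $Z_{i,\theta}+Z_{i+1,\theta}$.
Because $P_{i-1}P_i=P$, all terms $Z_{i,\theta}$ with $a<i\leq b$ cancel in the divisor of \eqref{eq:top}.
So this divisor is supported on $\{w_aw_{b+1}=0\}$.

Now $w_a$ divides $P(z_0)$, and $w_{b+1}$ divides $P(z_L)$.
Neither vanishes at $p$, since $q_0,q_L\in D^*$.
Thus a nonempty basis word has a nonzero coefficient in $c(g')(p)$, and $\rho_{\Lambda_0}(g)\neq1$.
\end{proof}

\subsection{Matrix holonomies}

\begin{lemma}\label{lem:generation}
For every $N\geq2$ there are idempotents $e_1,\ldots,e_5$ in the matrix algebra $\Lambda=\mathrm M_N(\k)$ such that the matrices $\Phi(\zeta)\Phi(\zeta')^{-1}$, with $\zeta,\zeta'\in\k\setminus\Theta$, generate $\GL_N(\k)$.
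\end{lemma}

\begin{proof}
For any choice of idempotents, these matrices generate a closed connected subgroup \cite[Proposition~2.2]{Bor91}.
Its Lie algebra contains the span $V$ of the values of $\Phi'\Phi^{-1}$.
It suffices to arrange that $V$ generates the Lie algebra $\mathfrak{gl}_N$.

Let $S:=\sum_iE_{i,i+1}$ and $S':=\sum_ic_iE_{i+1,i}$, where the $E_{ij}$ are the matrix units.
For general $c_i$, the diagonal matrix $[S,S']$ acts on the $E_{i,i+1}$ with distinct eigenvalues.
Hence $S$ and $S'$ generate $\mathfrak{sl}_N$.
Put $e:=\operatorname{diag}(1,0,1,0,\ldots)$ and write
\[
  S=n_1+n_3,\quad S'=n_2+n_4,\qquad n_1,n_2\in e\Lambda(1-e),\quad n_3,n_4\in(1-e)\Lambda e.
\]
Set $n_5:=0$.
For every $\varepsilon\in\k$, the matrices $e_j:=e+\varepsilon n_j$ are idempotents.

Put $\pi_j:=\varphi_1\cdots\varphi_j$, with $\pi_0=1$, and $\pi:=\pi_5$.
Modulo $\varepsilon^2$, multiplication gives
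\[
  \Phi\equiv\Bigl(1+\varepsilon\sum_{j=1}^4\xi_jn_j\Bigr)\bigl(1+(\pi-1)e\bigr),\qquad
  \Phi'\Phi^{-1}\equiv\frac{\pi'}{\pi}\,e+\varepsilon\sum_{j=1}^4\eta_jn_j,
\]
where
\begin{align*}
  \xi_j&=\pi_j-\pi_{j-1},&\eta_j&=\pi\,(\xi_j/\pi)'&&(j=1,2),\\
  \xi_j&=\pi_{j-1}^{-1}-\pi_j^{-1},&\eta_j&=\pi^{-1}(\pi\xi_j)'&&(j=3,4).
\end{align*}
The functions $\pi_0,\ldots,\pi_5$ have strictly increasing sets of poles, so they are linearly independent.
The same holds for their inverses.
Consequently, each of the triples $(\pi'/\pi,\eta_1,\eta_2)$ and $(\pi'/\pi,\eta_3,\eta_4)$ is linearly independent.

Let $\kappa$ be a finite linear combination of evaluations at points of $\k\setminus\Theta$.
If $\kappa(\pi'/\pi)=1$, then $\kappa(\Phi'\Phi^{-1})$ is a polynomial in $\varepsilon$ with constant term $e$.
If $\kappa(\pi'/\pi)=0$, then $\varepsilon^{-1}\kappa(\Phi'\Phi^{-1})$ is a polynomial in $\varepsilon$ with constant term $\sum_j\kappa(\eta_j)n_j$.
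For $\varepsilon\neq0$, all these matrices lie in $V$.

Consider the Lie algebra generated by their constant terms.
It contains $e$, and bracketing with $e$ separates $e\Lambda(1-e)$ from $(1-e)\Lambda e$.
By the independence of the two triples, it contains $n_1,\ldots,n_4$.
So it equals $\mathfrak{gl}_N$.
Finitely many of the constant terms suffice to generate it, and generation is an open condition.
Hence $V$ generates $\mathfrak{gl}_N$ for general $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:image}
Let $\Lambda=\mathrm M_N(\k)$, with idempotents as in Lemma~\ref{lem:generation}.
There is a family of elements of $G_M$, parametrized by an irreducible affine variety and containing the identity, with the following property.
The subgroup $\Delta$ that it generates satisfies $\rho_\Lambda(\Delta)=\GL_N(\k)$, and $\rho_\Lambda|_\Delta$ factors through $\psi|_\Delta$.
\end{proposition}

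\begin{proof}
Put $\Psi:=(\Phi,P)\colon\A^1\setminus\Theta\to\GL_N\times\Gm$.
The elements $\Psi(\zeta)\Psi(\zeta')^{-1}$ generate a closed connected subgroup.
It maps onto $\GL_N$, so it contains $\SL_N\times1$.
The function $\det\Phi$ is nonconstant and equals $1$ at infinity, where $P$ has a pole.
Hence $\det\Phi$ and $P$ are multiplicatively independent modulo constants, and the subgroup is all of $\GL_N\times\Gm$.
By \cite[Proposition~2.2]{Bor91}, for large $m$ the products
\begin{equation}\label{eq:products}
  \Psi(\zeta_{2m-1})\Psi(\zeta_{2m-2})^{-1}\cdots\Psi(\zeta_1)\Psi(\zeta_0)^{-1},\qquad\zeta_0=0,
\end{equation}
cover this group.

Given $\zeta=(\zeta_1,\ldots,\zeta_{2m})\in(\A^1\setminus\Theta)^{2m}$, there is a unique chain $p=q_0,\ldots,q_{2m}$ in $D^*$ that starts with an $x$-step, alternates in type, and satisfies $z(q_i)=\zeta_i$.
Let $H(\zeta)\in\GL_N$ be the induced map $\cE_p\to\cE_{q_{2m}}$.
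Then \eqref{eq:products} equals $\bigl(H(\zeta),\,y(q_{2m})/y(p)\bigr)$.
The last coordinate $z(q_{2m})=\zeta_{2m}$ is free.
Therefore the morphism
\[
  \zeta\longmapsto(H(\zeta),q_{2m})\in\GL_N\times D^*
\]
is surjective.

Put $B(s):=(s^{11}-1)/(s-1)$.
The functions $B(x)$ and $B(-y)$ vanish on $M\setminus\{p\}$ but not at $p$.
Let $W$ be the open set of those $\zeta$ for which neither function vanishes at any $q_i$.
It contains $\zeta=0$.
For $\zeta\in W$, realize the steps of the chain by automorphisms of the form
\[
  z\mapsto z+\mathrm{const}\cdot xB(x),\qquad z\mapsto z+\mathrm{const}\cdot yB(-y).
\]
Their product $g_\zeta$ depends algebraically on $\zeta$, fixes $M\setminus\{p\}$ pointwise, and sends $p$ to $q_{2m}$.

Since $W$ dominates $\GL_N\times D^*$, some fiber of $W\to D^*$ contains an irreducible affine locally closed subvariety $Z$ on which $H$ is dominant.
Fix $\zeta^0\in Z$.
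The automorphisms $g_{\zeta^0}^{-1}g_\zeta$, $\zeta\in Z$, belong to $G_M$.
Their holonomies $H(\zeta^0)^{-1}H(\zeta)$ contain a dense open subset of $\GL_N$, so they generate it.

Every element of the group $\Delta$ generated by this family has a chain contained in $D^*$.
For such a chain, \eqref{eq:cocycle} can be evaluated at $p$ factor by factor.
So on $\Delta$ the holonomy is the composition of $\psi$ with the homomorphism $[\zeta]\mapsto\Phi(\zeta)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to recover the pair $(D,M)$ from each of our two varieties.

\begin{proposition}\label{prop:transfer}
Let $X$ be $X_2$ or $X_7$.
There is a continuous homomorphism $\res\colon\Aut^\circ(X)\to G_M$ with the following properties.
\begin{enumerate}[(i)]
\item\label{it:alg} It sends algebraic elements to algebraic elements.
\item\label{it:lift} Its image contains every family in $G_M$ that is parametrized by an irreducible affine variety and contains the identity.
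\end{enumerate}
\end{proposition}

\begin{proof}
Let $I\subset\cO(D)$ be the ideal of $M$.
It is generated by the two components of $\sigma$.

\emph{The surface.}
The algebra $\cO(X_2)$ contains $I^2$, so it has finite codimension in $\cO(D)$.
By the Artin--Tate lemma, it is finitely generated.
The map $D\to X_2$ is the normalization.
It is bijective, and it is a local isomorphism exactly outside $M$.

A family of automorphisms of $X_2$ over a normal base lifts to a family of automorphisms of $D$ that preserves $M$.
Applying this to smooth curves through the identity, we obtain a homomorphism $\res\colon\Aut^\circ(X_2)\to G_M$.
For an algebraic subset $S\subseteq\Aut^\circ(X_2)$, the map $\res$ is a morphism on the normalization of $S$, so it is continuous on $S$.
Algebraic groups are normal, which gives~(\ref{it:alg}).
Every family in $G_M$ preserves $\cO(X_2)$, which gives~(\ref{it:lift}).

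\emph{The sevenfold.}
A unit on a product of irreducible varieties is a product of units on the factors \cite[Proposition~1.1]{KKV89}.
Hence each element of $\Aut^\circ(X_7)$ multiplies the units $f-1$ and $f+1$ by constants.
Their difference is constant, so both multipliers equal $1$.
Thus $\Aut^\circ(X_7)$ preserves $f$.

Among the third derivatives of $f$ with respect to $u,v,s$ are
\[
  4u_1,\quad4u_2,\quad4v_1,\quad4v_2,\quad24s+6\det(\sigma,u).
\]
So $f$ vanishes to order at least four exactly along $D\times\{0\}$.
Its initial form at $(q,0)$ is the quartic $f(q,\cdot)$.
For $q\in M$, this quartic is $\det(u,v)^2+s^4$, which is reducible.
For $q\notin M$, a linear change of coordinates turns it into
\[
  (u_1v_2-u_2v_1)^2+s^3(s+u_1).
\]
This is a primitive quadratic polynomial in $v_2$ with nonsquare discriminant $-4u_1^2s^3(s+u_1)$, so it is irreducible.
It follows that $\Aut^\circ(X_7)$ preserves $D\times\{0\}$ and $M\times\{0\}$.
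Restriction to $D\times\{0\}$ is a morphism of ind-groups.
By connectedness, it takes values in $G_M$.
This defines $\res$ and proves~(\ref{it:alg}).

Let $g$ be a family in $G_M$ over an irreducible affine variety $Z$.
The components of $\sigma$ and those of $g^*\sigma$ generate the same ideal $J$, namely the ideal of $Z\times M$ in $Z\times D$.
Write $g^*\sigma=A\sigma$, where $A$ is a $2\times2$ matrix over $\cO(Z\times D)$.
Along $Z\times M$, the matrix $A$ is the differential of $g$ in the local coordinates $\sigma$.
Since $g$ fixes $M$ and preserves $\omega$, we have $\det A\equiv1\pmod J$.

For a column vector $r$, add to $A$ the linear map $u\mapsto\det(u,\sigma)\,r$.
This leaves $A\sigma$ unchanged and adds $\det(r,A\sigma)$ to $\det A$.
The added term can be any element of $J$, so we may assume that $\det A=1$.
Then
\[
  \widetilde g\colon(q,u,v,s)\longmapsto\bigl(g(q),\,A(q)u,\,A(q)v,\,s\bigr)
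\]
preserves $f$ and defines a family of automorphisms of $X_7$ over $Z$.
If $g_{\zeta^0}$ is the identity, then $\widetilde g_{\zeta^0}^{\,-1}\widetilde g_\zeta$ lies in $\Aut^\circ(X_7)$ and restricts to $g_\zeta$.
This proves~(\ref{it:lift}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $N\geq2$, and take $\Lambda=\mathrm M_N(\k)$ with the idempotents of Lemma~\ref{lem:generation}.
The homomorphism $\rho_\Lambda\circ\res$ is continuous by Corollary~\ref{cor:continuous}.
It is trivial on algebraic elements by Lemma~\ref{lem:kills} and Proposition~\ref{prop:transfer}(\ref{it:alg}).
It is surjective by Propositions~\ref{prop:image} and~\ref{prop:transfer}(\ref{it:lift}).
For $N=1$, compose with the determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By the same arguments, the kernel of $\rho_{\Lambda_0}\circ\res$ is closed and contains all algebraic elements of $\Aut^\circ(X)$.
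Together with Proposition~\ref{prop:kernel}, this gives
\[
  N(X)\subseteq\ker(\rho_{\Lambda_0}\circ\res)\subseteq\ker(\psi\circ\res).
\]
Hence $Q(X)$ maps onto the image $\mathsf F'\subseteq\mathsf F$ of $\psi\circ\res$.
By the Nielsen--Schreier theorem, $\mathsf F'$ is free, and its rank is at most $|\k|$.

Apply Proposition~\ref{prop:image} with $N=2$.
The group $\mathsf F'$ contains $\psi(\Delta)$, so the homomorphism $[\zeta]\mapsto\Phi(\zeta)$ maps $\mathsf F'$ onto $\GL_2(\k)$.
The latter group has cardinality $|\k|$ and is not finitely generated.
Therefore $\mathsf F'$ has rank $|\k|$.
\end{proof}

\end{document}
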